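\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Sharp Tauberian Criteria for Measurable Operators\\ in Marcinkiewicz Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lord, Sedaev and Sukochev proved that a positive operator in the ideal $\cM_{1,\infty}$ is Connes-Dixmier measurable exactly when the logarithmic means of its eigenvalues converge. They extended this to Marcinkiewicz ideals $\cM_\psi$ under a growth hypothesis on $\psi$. We remove positivity and find the exact range of their theorem. (i) An arbitrary $T\in\cM_{1,\infty}$ is Connes-Dixmier measurable if and only if $\frac1{\log n}\sum_{j\le n}\lambda_j(T)$ converges along some sequence $n_i$ with $\log n_{i+1}/\log n_i\to1$. We determine all $\psi$ for which the analogous criterion holds. (ii) The original criterion for positive operators holds if and only if $\lim_{\lambda\downarrow1}\limsup_{t\to\infty}\psi(t^\lambda)/\psi(t)=1$. The Connes-Dixmier traces are norming if and only if $\psi(t^2)=O(\psi(t))$, and we compute the best constant. (iii) Dixmier and Connes-Dixmier measurability differ on every $\cM_\psi$ that carries Connes-Dixmier traces, which answers a question of Carey and Sukochev. We describe all subideals of $\cM_{1,\infty}$ on which the two notions agree.
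\end{abstract}

\section*{Introduction}

The non-normal traces of Dixmier \cite{Dix} are obtained by applying a dilation invariant generalized limit to the normalized sums of singular values of an operator. Connes \cite[IV.2.$\beta$]{C} used those generalized limits which factor through the logarithmic Ces\`aro mean, and called an operator measurable when the resulting traces agree on it. The main theorem of Lord, Sedaev and Sukochev \cite[Theorems 5.12, 6.4, 6.6]{LSS} makes two assertions about the ideal $\cM_\psi$. A positive operator is Connes-Dixmier measurable if and only if it is Tauberian, meaning that its normalized sums converge. Moreover, the Connes-Dixmier traces recover, up to a constant, the distance to the separable part of the ideal. Both are proved under the hypothesis
\begin{equation}\tag{D}
\sup_u\ u\,\frac{d}{du}\log\psi(e^u)<\infty .
\end{equation}
It holds for $\psi(t)=\log(1+t)$, which defines the ideal $\cM_{1,\infty}$, written $\mathcal L^{(1,\infty)}$ in \cite{LSS}.

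Later work addressed both the hypothesis (D) and positivity. Sukochev, Usachev and Zanin \cite{SUZ} showed that for the larger class of Dixmier traces (D) can be weakened to $\psi(2t)/\psi(t)\to1$, and showed by one example that for Connes-Dixmier traces it cannot. They also showed that the norming constant for $\cM_{1,\infty}$ is at most $2/e$. Sedaev and Sukochev \cite{SS} found that a self-adjoint Dixmier measurable operator in $\cM_{1,\infty}$ need not be Tauberian, although it is so when its singular values are $o(n^{-1}\log n)$; see the account in \cite{CS2}. Carey and Sukochev \cite[p.~1061]{CS} asked whether Dixmier and Connes-Dixmier measurability coincide without positivity. Semenov, Sukochev, Usachev and Zanin \cite{SSUZ} proved that they do on the weak trace class $\mathcal L_{1,\infty}$, and recorded the case of $\cM_{1,\infty}$ as open. We know of no later solution. A spectral characterization of Dixmier measurability in weak Lorentz ideals is given by Ponge and Tian \cite{PT}.

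We replace the sufficient conditions in this theory by necessary and sufficient ones. Two observations drive the proofs. A difference of monotone functions oscillates slowly in the mean, and this can replace the one-sided Tauberian condition which positivity provides. Also, no Dixmier trace distinguishes a monotone function from its concave majorant, so counterexamples can be built from step functions.

\medskip\noindent The material is arranged in five sections.

Section 1 fixes notation and proves the statement on concave majorants.

Section 2 describes the values of the Dixmier functionals on an arbitrary element of an arbitrary Marcinkiewicz function space (Theorem \ref{thm:Dix}).

Section 3 treats the Connes-Dixmier functionals built from a general weight $k$, as in \cite[Section 5]{LSS}, assuming that they are additive. Three conditions on $(\psi,k)$ are shown to be equivalent, respectively, to a measurability criterion for all elements, to the Tauberian theorem for positive elements, and to the norming property (Theorems \ref{thm:M}, \ref{thm:U} and \ref{thm:O}).

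Section 4 specializes to Connes' weight $k=\log$, where that assumption can be dropped (Theorem \ref{thm:log}). For $\psi(t)=\log(1+t)$ both assertions of \cite{LSS} become cases of a single optimal inequality (Theorem \ref{thm:range}).

Section 5 passes to operators. It states the criteria in terms of eigenvalues (Theorem \ref{thm:eig}) and answers the question of Carey and Sukochev for $\cM_{1,\infty}$ and for each of its subideals (Example \ref{ex:CS} and Theorem \ref{thm:ideal}).

\section{Preliminaries}

\subsection{Marcinkiewicz Spaces}

Let $\Omega_\infty$ be the set of unbounded concave functions $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0+)=0$, and fix $\psi\in\Omega_\infty$. Note that $\psi(t)\le\psi(Nt)\le N\psi(t)$ for $N\ge1$. The \textbf{Marcinkiewicz space} $M(\psi)$ consists of the measurable complex functions $x$ on $(0,\infty)$ such that $\psi(t)^{-1}\int_0^tx^*$ is bounded, where $x^*$ is the decreasing rearrangement of $|x|$. For $x$ in the positive cone $M_+(\psi)$ put
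\[
\phi(x)(t)=\frac1{\psi(t)}\int_0^tx^*(s)\,ds,
\]
and for general $x$ put
\begin{equation}\label{eq:phi}
\phi(x)=\phi((\Re x)_+)-\phi((\Re x)_-)+i\phi((\Im x)_+)-i\phi((\Im x)_-).
\end{equation}
The \textbf{Riesz seminorm} $\rho_1(x)=\limsup_{t\to\infty}\phi(|x|)(t)$ is the distance from $x$ to $L^1\cap M(\psi)$, see \cite[Section 1.2]{LSS}.

Let $\Inc(\psi)$ be the cone of non-decreasing functions $F\ge0$ on $(0,\infty)$ with $F/\psi$ bounded. Let $\cP(\psi)$ be the complex linear span of the quotients $F/\psi$, $F\in\Inc(\psi)$. It contains every $\phi(x)$. For $F\in\Inc(\psi)$ let $\hat F$ be the least concave majorant of $F$ and let $x_F=\hat F'$. If $F\le K\psi$ then $F\le\hat F\le K\psi$, so $x_F\in M_+(\psi)$ and $\phi(x_F)=\hat F/\psi$.

Suppose $h=F/\psi\le1$ with $F\in\Inc(\psi)$. Let $t\le s\le t'$ and $\Delta=1-\psi(t)/\psi(t')$. Monotonicity of $F$ gives
\begin{equation}\label{eq:mono}
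h(t)-\Delta\le h(s)\le h(t')+\Delta ,
\end{equation}
whence $|h(s)-h(t)|\le h(t')-h(t)+2\Delta$. Adding such inequalities, we find for every $f\in\cP(\psi)$ a constant $K$ and a function $h=F/\psi$, $F\in\Inc(\psi)$, such that
\begin{equation}\label{eq:osc}
|f(s)-f(t)|\le h(t')-h(t)+K\Big(1-\frac{\psi(t)}{\psi(t')}\Big),\qquad t\le s\le t'.
\end{equation}

\subsection{Dixmier Functionals}

A \textbf{generalized limit} is a state on the bounded Borel functions on $(0,\infty)$ which annihilates the functions tending to $0$ at infinity.

\begin{dfn}
A generalized limit $\omega$ is \textbf{admissible} if $\tau_\omega(x):=\omega(\phi(x))$ is additive on $M_+(\psi)$. In that case $\tau_\omega$ is linear on $M(\psi)$ and is called a \textbf{Dixmier functional}. An element $x$ is \textbf{Dixmier measurable} if all Dixmier functionals agree on it, and \textbf{Tauberian} if $\phi(x)$ has a limit at infinity.
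\end{dfn}

The admissible generalized limits form a convex weak$^*$ compact set. It is non-empty if and only if $\liminf_{t\to\infty}\psi(2t)/\psi(t)=1$ \cite{DPSS,KSS}, and we assume this throughout.

\begin{lemma}\label{lem:adm}
A generalized limit $\omega$ is admissible if and only if
\begin{equation}\label{eq:adm}
\omega\Big(\frac{F(Nt)-F(t/N)}{\psi(t)}\Big)=0\qquad\text{for all }F\in\Inc(\psi),\ N>1.
\end{equation}
In that case $\omega(|\phi(x_F)-F/\psi|)=0$ for every $F\in\Inc(\psi)$.
\end{lemma}

\begin{proof}
Sufficiency follows from the standard inequalities
\begin{equation}\label{eq:KF}
\int_0^t(x+y)^*\le\int_0^tx^*+\int_0^ty^*\le\int_0^{2t}(x+y)^*,\qquad x,y\ge0.
\end{equation}
Let $\omega$ be admissible and let $F$ be concave. Take two disjointly supported positive functions equimeasurable with $F'$. Their sum $x$ satisfies $\int_0^tx^*=2F(t/2)$, so additivity gives $\omega((F(t)-F(t/2))/\psi(t))=0$. Applying this to the functions $F(2^jt)$, $j\in\mathbb Z$, and adding, we get \eqref{eq:adm} for concave $F$.

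Now let $F\le K\psi$ be an arbitrary element of $\Inc(\psi)$. For each $t$ the affine function $s\mapsto F(t)+K\psi(t)s/t$ majorizes $F$, and hence $\hat F$. Evaluating it at $s=t/N$ yields
\[
0\le\hat F(t)-F(t)\le\hat F(t)-\hat F(t/N)+K\psi(t)/N .
\]
Divide by $\psi(t)$, apply $\omega$ and let $N\to\infty$. This proves the last assertion. Applied to $F(Nt)$ and $F(t/N)$, that assertion reduces \eqref{eq:adm} to the concave case.
\end{proof}

A sequence of intervals $I_n=[r_n,N_nr_n]$ is called \textbf{flat} if $r_n\to\infty$, $N_n\to\infty$ and $\psi(N_nr_n)/\psi(r_n)$ is bounded. A \textbf{window limit} over $(I_n)$ is a weak$^*$ cluster point of the means $f\mapsto(\log N_n)^{-1}\int_{I_n}f(t)\,dt/t$. The first assertion of the next lemma is due to Kalton, Sedaev and Sukochev \cite{KSS}.

\begin{lemma}\label{lem:window}
A dilation invariant generalized limit $\omega$ is admissible if and only if $\omega\big(\log(\psi(2t)/\psi(t))\big)=0$. Every window limit over a flat sequence is dilation invariant and admissible.
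\end{lemma}

\begin{proof}
Since $1\le\psi(2t)/\psi(t)\le2$, the condition is equivalent to $\omega(\psi(2t)/\psi(t)-1)=0$. It is necessary by Lemma \ref{lem:adm}. If it holds and $h=F/\psi$ with $F\in\Inc(\psi)$, then $\omega$ annihilates
\[
\frac{F(2t)-F(t)}{\psi(t)}=h(2t)-h(t)+h(2t)\Big(\frac{\psi(2t)}{\psi(t)}-1\Big),
\]
and \eqref{eq:KF} gives additivity. A window limit is dilation invariant because $N_n\to\infty$. It is admissible because the integral
\[
\int_{I_n}\log\frac{\psi(2t)}{\psi(t)}\,\frac{dt}t\le\log2\cdot\log\frac{\psi(2N_nr_n)}{\psi(r_n)}
\]
stays bounded.
\end{proof}

\section{Dixmier Measurability in Marcinkiewicz Spaces}

This section is preparatory. Its subject overlaps with \cite{SS,SUZ}, and the use of long intervals on which $\psi$ is almost constant comes from \cite{SUZ}.

\begin{dfn}
A number $z$ is a \textbf{persistent value} of $f\in\cP(\psi)$ if $\sup_{I_n}|f-z|\to0$ for some flat sequence $(I_n)$.
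\end{dfn}

\begin{thm}\label{thm:Dix}
Let $f\in\cP(\psi)$.
\begin{enumerate}
\item The set $\{\omega(f):\omega\text{ admissible}\}$ is the closed convex hull of the persistent values of $f$.
\item This set equals $\{A\}$ if and only if $\inf_{I_n}|f-A|\to0$ for every flat sequence $(I_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\omega$ be admissible and let $\Phi:\mathbb C\to\mathbb R$ be continuous. We claim that some persistent value $z$ satisfies $\Phi(z)\ge\omega(\Phi\circ f)$. Let $d_n(t)$ be the sum of three non-negative functions: the right side of \eqref{eq:osc} with $t'=nt$, the function $\psi(nt)/\psi(t)-1$, and $\chi_{(0,n)}(t)$. Since $h(nt)-h(t)\le(F(nt)-F(t))/\psi(t)$, Lemma \ref{lem:adm} gives $\omega(d_n)=0$. So there is $r_n$ with
\[
\Phi(f(r_n))-n\,d_n(r_n)\ge\omega(\Phi\circ f)-1/n .
\]
As $\Phi\circ f$ is bounded, $d_n(r_n)\to0$. Thus the intervals $[r_n,nr_n]$ form a flat sequence on which the oscillation of $f$ tends to $0$. Any cluster point $z$ of $f(r_n)$ proves the claim.

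(i) Persistent values are attained by window limits, and the set in question is convex and compact. The claim for real linear $\Phi$, with the separation theorem, gives the reverse inclusion.

(ii) The stated condition forces every persistent value to equal $A$. If it fails, then $|f-A|\ge\eps>0$ on a flat sequence, and $\omega(|f-A|)\ge\eps$ for a window limit $\omega$. The claim for $\Phi(z)=|z-A|$ gives a persistent value different from $A$.
\end{proof}

Window limits are dilation invariant. Hence the set in (i), and with it the notion of Dixmier measurability, is unchanged if only dilation invariant $\omega$ are allowed, as is customary.

\section{Connes-Dixmier Measurability in Marcinkiewicz Spaces}

\subsection{Definitions and Results}

Let $k$ be an increasing homeomorphism of $[0,\infty)$ and put
\[
M_kf(t)=\frac1{k(t)}\int_0^tf\,dk,\qquad Cf(R)=\frac1R\int_0^Rf(u)\,du .
\]
We use the variable $u=k(t)$ and write $\tilde f=f\circ k^{-1}$, so that $\widetilde{M_kf}=C\tilde f$. Set
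\[
g=\tilde\psi,\qquad\Delta_\lambda(u)=1-\frac{g(u)}{g(\lambda u)}\quad(\lambda>1).
\]

\begin{dfn}
A \textbf{Connes-Dixmier functional} is a functional $\tau_\omega$ with $\omega$ admissible and of the form $\gamma\circ M_k$, where $\gamma$ is a generalized limit. An element is \textbf{Connes-Dixmier measurable} if these functionals agree on it. The pair $(\psi,k)$ is \textbf{tracial} if $\gamma\circ M_k$ is admissible for every $\gamma$. An increasing sequence $t_j\to\infty$ is \textbf{$k$-dense} if $k(t_{j+1})/k(t_j)\to1$.
\end{dfn}

Tauberian elements are Dixmier measurable, and Dixmier measurable elements are Connes-Dixmier measurable. For a tracial pair, $x$ is Connes-Dixmier measurable with value $A$ if and only if $M_k\phi(x)\to A$.

\begin{dfn}
We consider the following \textbf{uniform}, \textbf{bounded} and \textbf{mean} growth conditions on $(\psi,k)$:
\begin{align*}
&\lim_{\lambda\downarrow1}\ \limsup_{u\to\infty}\Delta_\lambda(u)=0,\tag{U}\\
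&g(2u)=O(g(u))\quad\text{as }u\to\infty,\tag{O}\\
&\lim_{\lambda\downarrow1}\ \limsup_{R\to\infty}C\Delta_\lambda(R)=0.\tag{M}
\end{align*}
\end{dfn}

Lemma \ref{lem:impl} shows that (U) $\Rightarrow$ (O) $\Rightarrow$ (M). The weakest condition governs the measurability of arbitrary elements.

\begin{thm}\label{thm:M}
Let $(\psi,k)$ be tracial. For $f\in\cP(\psi)$ and $A\in\mathbb C$ consider the properties
\begin{itemize}
\item[\textup{(a)}] $M_kf\to A$,
\item[\textup{(b)}] $M_k|f-A|\to0$,
\item[\textup{(c)}] $f(t_j)\to A$ for some $k$-dense sequence $(t_j)$.
\end{itemize}
The following statements are equivalent:
\begin{enumerate}
\item condition \textup{(M)} holds;
\item \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent for all $f\in\cP(\psi)$ and all $A$;
\item \textup{(a)} implies \textup{(b)} whenever $f=\phi(x)$ with $x\ge0$;
\item \textup{(c)} implies \textup{(a)} whenever $f=\phi(x)$ with $x\ge0$.
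\end{enumerate}
\end{thm}

\begin{thm}\label{thm:U}
Let $(\psi,k)$ be tracial. The following statements are equivalent:
\begin{enumerate}
\item condition \textup{(U)} holds;
\item every Connes-Dixmier measurable $x\ge0$ is Tauberian;
\item every Connes-Dixmier measurable $x\ge0$ is Dixmier measurable.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:O}
Let $(\psi,k)$ be tracial and put
\begin{equation}\label{eq:c}
c=\liminf_{u\to\infty}\ \sup_{v>u}\ \frac{g(u)}v\int_u^v\frac{dw}{g(w)} .
\end{equation}
Then
\[
c\,\rho_1(x)\le\sup_\gamma\tau_{\gamma\circ M_k}(|x|)\le\rho_1(x),\qquad x\in M(\psi),
\]
and $c$ is the largest constant with this property. Moreover, $c>0$ if and only if \textup{(O)} holds.
\end{thm}

Without positivity, no condition makes the two kinds of measurability agree.

\begin{thm}\label{thm:differ}
For every tracial pair there is a real $x\in M(\psi)$ which is Connes-Dixmier measurable but not Dixmier measurable.
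\end{thm}

\begin{remark}
The hypothesis of \cite[Theorem 5.12]{LSS} is that $ug'(u)/g(u)$ is bounded. It gives $g(\lambda u)\le\lambda^Kg(u)$ for some $K$, and hence (U). Our proofs of the inequality in Theorem \ref{thm:O}, and of the fact that under (U) convergence of $M_k\phi(x)$ implies convergence of $\phi(x)$ for $x\ge0$, do not use traciality. They therefore contain that theorem in full.
\end{remark}

\subsection{Technical Results}

We shall use without comment that a union of intervals $[u_n,(1+\eps_n)u_n]$ has density zero when $\eps_n\to0$ and $u_{n+1}\ge2u_n$. For a tracial pair, Lemma \ref{lem:adm} gives
\begin{equation}\label{eq:transfer}
M_k|\phi(x_F)-F/\psi|\to0,\qquad F\in\Inc(\psi).
\end{equation}

\begin{lemma}\label{lem:impl}
For every pair $(\psi,k)$ we have \textup{(U)} $\Rightarrow$ \textup{(O)} $\Rightarrow$ \textup{(M)}. The number \eqref{eq:c} is positive if and only if \textup{(O)} holds.
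\end{lemma}

\begin{proof}
If $g(\lambda u)=O(g(u))$ for one $\lambda>1$, then (O) follows by iteration. In particular (U) implies (O).

Assume (O). There is $K$ such that, for all large $R$, the function $L=\log(g/g(R))$ takes values in $[0,K]$ on $[R,4R]$. For $1<\lambda\le2$ we get
\[
\int_R^{2R}\Delta_\lambda\le\int_R^{2R}\big(L(\lambda u)-L(u)\big)du\le\int_{2R}^{2\lambda R}L\le2K(\lambda-1)R .
\]
Summing over dyadic intervals gives (M).

The choice $v=2u$ in \eqref{eq:c} shows that (O) implies $c>0$. Conversely, let $c>0$ and $\lambda=1+c/4$. For every $v>u$,
\[
\frac{g(u)}v\int_u^v\frac{dw}{g(w)}\le\frac c4+\frac{g(u)}{g(\lambda u)} .
\]
Hence $g(\lambda u)\le(4/c)g(u)$ for large $u$, and (O) follows.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $(\psi,k)$ be tracial and $n\ge2$. For all sufficiently large $s$ there is $r\ge s$ with $k(nr)\le(1+1/n)k(s)$ and $\psi(nr)\le2\psi(r)$.
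\end{lemma}

\begin{proof}
We first show that $k(2t)/k(t)\to1$. Otherwise there are $\delta>0$ and points $t_j$ with $k(2t_j)\ge(1+\delta)k(t_j)$, $t_{j+1}>2t_j$ and $\psi(2t_{j+1})\ge2\psi(2t_j)$. Let $F=\psi(2t_j)$ on $[2t_j,2t_{j+1})$, and $F=0$ before $2t_1$. The function $(F(2t)-F(t))/\psi(t)$ is at least $1/2$ on $[t_j,2t_j)$. Its $M_k$-mean at $2t_j$ is therefore at least $\delta/(2+2\delta)$, contrary to Lemma \ref{lem:adm}.

By the same lemma, the $M_k$-mean of $\psi(nt)/\psi(t)-1$ tends to $0$. Hence so does its $dk$-average over the set $\{t:k(s)\le k(t)\le(1+\frac1{2n})k(s)\}$ as $s\to\infty$. For large $s$ this set contains a point $r$ with $\psi(nr)\le2\psi(r)$. It remains to note that $k(nr)/k(r)\to1$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:M}}

(i) $\Rightarrow$ (ii). Clearly (b) implies (a). Assume (b), and choose a function $\eps(v)\downarrow0$ such that $\eps(v)\ge1/v$ and $C|\tilde f-A|(R)\le\eps(v)^2$ for all $R\ge v$. Put $v_1=1$ and $v_{j+1}=(1+\eps(v_j))v_j$. The average of $|\tilde f-A|$ over $[v_j,v_{j+1})$ is at most $\eps(v_j)(1+\eps(v_j))$. Choosing in each of these intervals a point where the function does not exceed its average, we obtain (c).

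It remains to deduce (b) from either (a) or (c). Fix $\lambda>1$. By \eqref{eq:osc},
\[
|\tilde f(v)-\tilde f(u)|\le E_\lambda(u):=\tilde h(\lambda u)-\tilde h(u)+K\Delta_\lambda(u),\qquad u\le v\le\lambda u .
\]
Under (a), the average of $\tilde f$ over $[u,\lambda u]$ tends to $A$. Under (c), this interval contains a point at which $\tilde f=A+o(1)$. In both cases $|\tilde f(u)-A|\le E_\lambda(u)+o(1)$. The first two terms of $E_\lambda$ telescope in the mean:
\[
\frac1R\int_0^R\big(\tilde h(\lambda u)-\tilde h(u)\big)du=\frac1{\lambda R}\int_0^{\lambda R}\tilde h-\frac1R\int_0^R\tilde h\le(\lambda-1)\|h\|_\infty .
\]
Therefore
\[
\limsup_{R\to\infty}C|\tilde f-A|(R)\le(\lambda-1)\|h\|_\infty+K\limsup_{R\to\infty}C\Delta_\lambda(R).
\]
Letting $\lambda\downarrow1$ and using (M), we get (b).

Statement (ii) contains (iii) and (iv). Suppose that (M) fails; we show that both (iii) and (iv) fail. Since $\Delta_\lambda$ increases with $\lambda$, there are $\eta>0$ and numbers $R_n>nR_{n-1}$ such that
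\begin{equation}\label{eq:bad}
C\Delta_{\lambda_n}(R_n)>\eta,\qquad\lambda_n=1+n^{-3},\quad n\ge2 .
\end{equation}
Divide each $[R_n/n,R_n)$ into half-open \emph{cells} of length $R_n/n^2$. On a cell $I=[p,q)$ put $\tilde F=\min\{2g,c_I\}$, where $c_I\in[g(p),g(q)]$ is chosen so that $\tilde F/g$ has average $1$ over $I$. This is possible by continuity, since the average is at most $1$ for $c_I=g(p)$ and at least $1$ for $c_I=g(q)$. Outside the cells put $\tilde F=g$. Then $F\in\Inc(\psi)$. A cell of the $n$th block is at most $1/n$ times as long as its distance from $0$, so $C(\tilde F/g)\to1$.

We claim that $C|\tilde F/g-1|\not\to0$. Assume the contrary and fix $0<\eps<1$. Suppose $u$ and $\lambda_nu$ lie in one cell and $|\tilde F/g-1|<\eps$ at both points. Then $\tilde F=c_I$ at both points, so $g(u)/g(\lambda_nu)\ge(1-\eps)/(1+\eps)$ and $\Delta_{\lambda_n}(u)\le2\eps$. The set of $u\le R_n$ for which $u$ and $\lambda_nu$ are not in one cell has measure at most $2R_n/n$. By assumption, the set of $u\le R_n$ for which the inequality $|\tilde F/g-1|<\eps$ fails at $u$ or at $\lambda_nu$ has measure $o(R_n)$. Thus $\limsup_nC\Delta_{\lambda_n}(R_n)\le2\eps$, which contradicts \eqref{eq:bad} for small $\eps$. By the claim and \eqref{eq:transfer}, $\phi(x_F)$ satisfies (a) but not (b), with $A=1$.

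Finally let $G=\min\{F,\psi\}$. Since $G\le\hat G\le\psi$, the function $\tilde{\phi}(x_G):=\phi(x_G)\circ k^{-1}$ equals $1$ at the left endpoint of every cell and outside the cells. So (c) holds with $A=1$. On the other hand,
\[
2(1-G/\psi)=|1-F/\psi|+(1-F/\psi),
\]
so $M_k(G/\psi)\not\to1$. By \eqref{eq:transfer}, (a) fails for $\phi(x_G)$ and $A=1$. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{thm:U}}

(i) $\Rightarrow$ (ii). This is the classical argument for slowly decreasing functions \cite[Chapter VI]{Hardy}. We may assume $f=\phi(x)\le1$. If $C\tilde f\to A$, then the average of $\tilde f$ over $[u,\lambda u]$ tends to $A$, and \eqref{eq:mono} gives
\[
\tilde f(u)-\Delta_\lambda(u)\le A+o(1)\le\tilde f(\lambda u)+\Delta_\lambda(u).
\]
Let $u\to\infty$ and then $\lambda\downarrow1$. By (U), $\tilde f\to A$.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Suppose (U) fails. There is $\eta>0$ such that for each $n$ we can find arbitrarily large $t_n<s_n$ with $k(s_n)=(1+1/n)k(t_n)$ and $\psi(t_n)\le(1-\eta)\psi(s_n)$. Let $r_n\ge s_n$ be given by Lemma \ref{lem:flat}, and choose the points successively so that $k(t_{n+1})\ge2k(nr_n)$. Put $F=\psi(t_n)$ on $[t_n,nr_n]$, and $F=\psi$ elsewhere.

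As $k(nr_n)/k(t_n)\to1$, we have $M_k(F/\psi)\to1$. So every Connes-Dixmier functional takes the value $1$ on $x_F$. But $F/\psi\le1-\eta$ on the flat sequence $[r_n,nr_n]$. By Lemmas \ref{lem:adm} and \ref{lem:window}, a window limit $\omega$ gives $\tau_\omega(x_F)\le1-\eta$. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{thm:O}}

Let $f=\phi(|x|)$. The supremum over $\gamma$ equals $\limsup C\tilde f$, which is at most $\rho_1(x)$. Since $g\tilde f$ is non-decreasing,
\[
C\tilde f(v)\ge\tilde f(u)\,\frac{g(u)}v\int_u^v\frac{dw}{g(w)},\qquad v>u .
\]
Letting $u$ run through a sequence on which $\tilde f\to\rho_1(x)$ gives the lower bound.

For optimality we use a lacunary step function, as in \cite[Theorem 2.2]{SUZ}. Let $\tilde F=g(u_n)$ on $[u_n,u_{n+1})$ and $\tilde F=0$ before $u_1$. The points $u_n\to\infty$ are chosen successively so that the supremum in \eqref{eq:c} at $u=u_n$ is at most $c+1/n$, and so that $C(\tilde F/g)(u_n)\le1/n$. The second requirement holds for all large $u_n$ because $g\to\infty$. Then $C(\tilde F/g)\le c+2/n$ on $[u_n,u_{n+1})$. Hence $\tau_{\gamma\circ M_k}(x_F)\le c$ for all $\gamma$, whereas $\rho_1(x_F)=1$. The last assertion is in Lemma \ref{lem:impl}. \hfill$\Box$

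\subsubsection*{Proof of Theorem \ref{thm:differ}}

By Lemma \ref{lem:flat} there are points $r_n$, $n\ge2$, with $k(nr_n)\le(1+1/n)k(r_n)$ and $\psi(nr_n)\le2\psi(r_n)$, growing so fast that $k(r_{n+1})\ge2k(nr_n)$ and $\psi(r_{n+1})\ge2\psi(r_n)$. The functions
\[
F=\sum_n\psi(r_n)\chi_{[r_n,\infty)},\qquad G=\sum_n\psi(r_n)\chi_{[nr_n,\infty)}
\]
are non-decreasing and at most $2\psi$. Put $x=x_F-x_G$. Then $\tau_\omega(x)=\omega((F-G)/\psi)$ for every admissible $\omega$. The function $(F-G)/\psi$ lies in $[1/2,1]$ on the intervals $[r_n,nr_n)$ and vanishes elsewhere. So all Connes-Dixmier functionals vanish on $x$, while a window limit gives a value at least $1/2$. \hfill$\Box$

\section{Summary and Examples}

From now on we use Connes' weight, $k(t)=\log t$ for $t\ge e$, and call $k$-dense sequences \textbf{log-dense}. Taking $k(t)=\log(1+t)$ instead changes $M_kf$ only by $o(1)$. The three conditions become
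\begin{align*}
&\lim_{\lambda\downarrow1}\ \limsup_{t\to\infty}\frac{\psi(t^\lambda)}{\psi(t)}=1,\tag{U}\\
&\psi(t^2)=O(\psi(t)),\tag{O}\\
&\lim_{\lambda\downarrow1}\ \limsup_{R\to\infty}\frac1{\log R}\int_1^R\Big(1-\frac{\psi(t)}{\psi(t^\lambda)}\Big)\frac{dt}t=0.\tag{M}
\end{align*}
For this weight the results hold for every $\psi$ for which they make sense.

\begin{thm}\label{thm:log}
Let $\psi\in\Omega_\infty$ admit at least one Connes-Dixmier functional.
\begin{itemize}
\item[\textup{A.}] Condition \textup{(M)} is necessary and sufficient for the following criterion to hold for all $x\in M(\psi)$: the element $x$ is Connes-Dixmier measurable with value $A$ if and only if $\phi(x)\to A$ along some log-dense sequence.
\item[\textup{B.}] Condition \textup{(U)} is necessary and sufficient for all positive Connes-Dixmier measurable elements to be Tauberian, and also for all of them to be Dixmier measurable.
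\item[\textup{C.}] Condition \textup{(O)} is necessary and sufficient for the supremum of the Connes-Dixmier functionals at $|x|$ to be equivalent to $\rho_1(x)$. The best lower constant is \eqref{eq:c}.
\item[\textup{D.}] Some real Connes-Dixmier measurable element is not Dixmier measurable.
\end{itemize}
\end{thm}

\begin{proof}
The function $\ell(u)=\log\psi(e^u)$ is increasing and $1$-Lipschitz. Each $\gamma\circ M_k$ is dilation invariant, and the $M_k$-mean of $\log(\psi(2t)/\psi(t))$ at $e^u$ equals $\log2\cdot\ell(u)/u+o(1)$. By Lemma \ref{lem:window},
\begin{equation}\label{eq:gamma}
\gamma\circ M_k\text{ is admissible}\iff\gamma\big(\log\psi(t)/\log t\big)=0 .
\end{equation}
So the hypothesis means that $\liminf\ell(u)/u=0$. If $\ell(u)/u\to0$, the pair is tracial and Section 3 applies.

Assume that $\limsup\ell(u)/u>0$. For each $\lambda>1$ and large $u$ we have $\ell(u+1)-\ell(u)\le2\Delta_\lambda(u)$, because $y\le2(1-e^{-y})$ on $[0,1]$. Taking Ces\`aro means shows that (M) fails. By Lemma \ref{lem:impl}, (O) and (U) fail too, and $c=0$. It therefore suffices to construct two positive elements annihilated by all Connes-Dixmier functionals. For the first, some Dixmier functional will be non-zero; this proves B, C and D. For the second, $\phi$ will not tend to $0$ along any log-dense sequence; this proves A.

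\emph{The first element.} For large $n$, take a large $v$ with $\ell(v)<v/(2n^2)$, and let $w_n$ be the first point after $v$ with $\ell(w_n)=w_n/n^2$. Then $0\le\ell(u)\le u/n^2$ on $[w_n/2,w_n]$. We may arrange that $w_n\ge n^4$ and $w_{n+1}\ge4w_n$. The interval $[(1-2/n)w_n,(1-1/n)w_n]$ contains at least $w_n/n^2$ non-overlapping intervals of length $n/4$. On one of them, say $[p_n,p_n+n/4]$, the function $\ell$ increases by at most $1$. Also
\[
\ell(w_n)-\ell(p_n)\ge w_n/n^3\ge n .
\]
Let $\tilde F=g(p_n)$ on $[p_n,p_{n+1})$, and $\tilde F=0$ before the first $p_n$. Then $\tilde F/g\le e^{-n}$ on $[w_n,p_{n+1})$, and $w_n/p_n\to1$. Hence $C(\tilde F/g)\to0$, and all Connes-Dixmier functionals vanish on $x_F$. However, $F/\psi\ge1/e$ on the flat sequence $[e^{p_n},e^{p_n+n/4}]$, so a window limit gives $\tau_\omega(x_F)\ge1/e$.

\emph{The second element.} Choose afresh $\delta>0$ and $w_n\to\infty$ with $\ell(w_n)\ge3\delta w_n$. Define $p_n<q_n<w_n$ by $\ell(p_n)=\delta w_n$ and $\ell(q_n)=2\delta w_n$, and pass to a subsequence so that $p_{n+1}>w_n$. Put $\tilde G=\min\{g,g(q_n)\}$ on $[p_n,p_{n+1})$, and $\tilde G=0$ before $p_1$. For $R\in[p_n,p_{n+1})$,
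\[
C(\tilde G/g)(R)\le\frac{w_n}R+e^{-\delta w_n}\le\frac{\ell(R)}{\delta R}+o(1).
\]
By \eqref{eq:gamma} and Lemma \ref{lem:adm}, all Connes-Dixmier functionals vanish on $x_G$. But $\phi(x_G)=1$ on $[e^{p_n},e^{q_n}]$, and $q_n-p_n\ge\delta w_n\ge\delta p_n$. Every log-dense sequence meets all but finitely many of these intervals.
\end{proof}

\begin{example}
If $\psi(t)=(\log t)^p$ for large $t$, where $p>0$, then
\[
c=\sup_{\lambda>1}\frac1\lambda\int_1^\lambda s^{-p}\,ds=p^{p/(1-p)},
\]
which is read as $1/e$ for $p=1$. Thus the constant $1/e$, which the proof of \cite[Theorem 5.8]{LSS} yields for $\cM_{1,\infty}$, is optimal.
\end{example}

\begin{example}
All the implications (D) $\Rightarrow$ (U) $\Rightarrow$ (O) $\Rightarrow$ (M) are strict. Let $\ell_0$ be continuous, non-decreasing and unbounded, with $\ell_0(u+1)-\ell_0(u)\to0$. Put $F(t)=e^{\ell_0(\log t)}$ for $t\ge e$ and $F(t)=0$ otherwise. The function
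\[
\psi(t)=\int_1^\infty F(ty)\,y^{-2}\,dy=\int_0^\infty\min\{1,t/s\}\,dF(s)
\]
belongs to $\Omega_\infty$, and $\psi/F\to1$ by dominated convergence. So (U), (O) and (M) can be read off from $\ell_0$.
\begin{enumerate}
\item Let $\ell_0(e^s)=\lfloor s\rfloor+\sqrt{s-\lfloor s\rfloor}$. Then (U) holds. Since $\limsup_tF(t^\lambda)/F(t)\ge e^{\sqrt{\log\lambda}}$ for $\lambda$ near $1$, no function asymptotic to $\psi$ satisfies (D).
\item Let $\ell_0$ increase linearly by $\log2$ across each interval $[2^j,2^j+j]$ and be constant in between. Then (O) holds and (U) fails. Here $\psi(t)\asymp\log(1+t)$, so the Tauberian theorem can be lost by passing to an equivalent norm.
\item Let $\ell_0$ increase linearly by $j$ across each interval $[2^j,2^j+j^2]$, $j\ge5$, and be constant in between. Then (M) holds and (O) fails.
\item For $\ell_0(u)=\sqrt u$ even (M) fails. The counterexample in \cite{SUZ} has this type of growth.
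\end{enumerate}
\end{example}

For the classical space we can say exactly how far the Dixmier functionals may deviate from the Connes-Dixmier functionals on a positive element.

\begin{thm}\label{thm:range}
Let $\psi(t)=\log(1+t)$ and $x\in M_+(\psi)$. Let $[a,b]$ and $[\alpha,\beta]$ be the sets of values on $x$ of the Connes-Dixmier functionals and of the Dixmier functionals, respectively. Then $0\le\alpha\le a\le b\le\beta$. Either all four numbers vanish, or $b>0$ and
\begin{equation}\label{eq:entropy}
z\log\frac{eb}z\ \ge\ a\qquad\text{for all }z\in[\alpha,\beta],
\end{equation}
the left side being $0$ at $z=0$. Conversely, every quadruple with these properties arises from some $x\in M_+(\psi)$.
\end{thm}

The left side of \eqref{eq:entropy} is concave in $z$, with a strict maximum $b$ at $z=b$. So $a=b$ forces $\alpha=\beta$, and $a\ge0$ forces $\beta\le eb$. These give the two assertions of \cite{LSS} recalled in the introduction, because here $[\alpha,\beta]=[\liminf\phi(x),\limsup\phi(x)]$, see \cite{SUZ}.

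\begin{proof}
Take $k=\psi$, so that $g(u)=u$, and let $f=\phi(x)\circ k^{-1}$. Then $a=\liminf Cf$ and $b=\limsup Cf$. Since $uf(u)$ is non-decreasing, we have for every $\lambda>0$, whether larger or smaller than $1$,
\[
\lambda\,Cf(\lambda u)-Cf(u)=\frac1u\int_u^{\lambda u}f\ \ge\ f(u)\log\lambda .
\]
Hence $\lambda b-a\ge z\log\lambda$ for every cluster value $z$ of $f$. Every point of $[\alpha,\beta]$ is such a value, as $f$ is continuous. If $b=0$, this gives $z=0$. If $b>0$, take $\lambda=z/b$, or let $\lambda\to0$ when $z=0$. This proves \eqref{eq:entropy}.

For the converse we may assume $a<b$, since otherwise $F=b\psi$ gives the element $x_F$ we need. Write $\theta(z)=z\log(eb/z)$. We construct a function $q$ on $\mathbb R$, with values in $[\alpha,\beta]$, such that $e^sq(s)$ is non-decreasing. Then $\tilde F(u)=u\,q(\log u)$ defines $F\in\Inc(\psi)$, and $y(s)=C(\tilde F/g)(e^s)$ satisfies $y'=q-y$. Put $q=a$ for $s<0$, so that $y(0)=a$. Choose $\eps_n\downarrow0$ with $\alpha+\eps_1<b$, and perform the following steps for $n=1,2,\dots$
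\begin{itemize}
\item[1.] Set $q=\beta$, and keep this value until $y\ge\theta(\beta)-\eps_n$.
\item[2.] Let $q$ decay according to $q'=-q$ until $q=\alpha+\eps_n$.
\item[3.] Keep $q=\alpha+\eps_n$ until $y\le a+2\eps_n$.
\end{itemize}
Steps 1 and 3 take finite, possibly zero, time because $\theta(\beta)\le\beta$ and $\alpha\le a$. The function $y$ is monotone during each of them. The duration of Step 2 is bounded below, so $q$ is defined on the whole line.

Since $a\le\theta(\beta)$, at the end of Step 1 we have $\theta(\beta)-\eps_n\le y\le\theta(\beta)+2\eps_{n-1}$ for $n\ge2$. During Step 2,
\[
(y-\theta(q))'=-(y-\theta(q)),
\]
so $y=\theta(q)+o(1)$ throughout this step. Here $a\le\theta(q)\le b$, and $q$ passes through $b$. Step 3 ends with $y=a+o(1)$. Consequently $\liminf y=a$ and $\limsup y=b$.

Suppose Step 2 of the $n$th round starts at $s_n$. On its initial and final segments of length $e^{-s_n/2}$, the function $q$ tends uniformly to $\beta$ and to $\alpha$, respectively. In the variable $t$ these segments form flat sequences, so $\alpha$ and $\beta$ are persistent values of $F/\psi$. By Lemma \ref{lem:adm} and Theorem \ref{thm:Dix}, the element $x_F$ has the required sets of values.
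\end{proof}

\section{Application to Non-Commutative Geometry}

Let $\cN$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $\mu(T)$ be the generalized singular value function of $T\in\cN$. The ideal $\cM_\psi$ consists of those $T$ for which $\mu(T)\in M(\psi)$. Put $\rho_1(T)=\rho_1(\mu(T))$. Define $\phi(T)=\phi(\mu(T))$ for $T\ge0$, and extend $\phi$ by \eqref{eq:phi}. The inequalities \eqref{eq:KF} hold for positive operators with $\mu$ in place of the rearrangement \cite[Chapter 3]{LSZ}. Hence $\Tr_\omega(T)=\omega(\phi(T))$ is a trace on $\cM_\psi$ for each admissible $\omega$. These are the \textbf{Dixmier traces}, and those with $\omega=\gamma\circ M_k$ are the \textbf{Connes-Dixmier traces}.

\begin{thm}
The measurability criteria and the inequalities of Sections 2--4 hold for operators in $\cM_\psi$. Suppose $\cN$ contains an infinite orthogonal sequence of projections of trace one, as do $B(H)$ and all factors of type $II_\infty$. Then the assertions of necessity, optimality and existence hold as well. In particular, Theorems \ref{thm:log} and \ref{thm:range} are valid for $\cM_\psi$ as stated.
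\end{thm}

\begin{proof}
For the first assertion, note that $\phi(T)\in\cP(\psi)$ for every $T$, and $\phi(T)=\phi(\mu(T))$ for $T\ge0$. Let $p_j$ be the projections. For $x\ge0$ the operator $T=\sum_j\big(\int_{j-1}^jx^*\big)p_j$ satisfies
\[
|\phi(T)-\phi(x)|\le\frac1\psi\int_0^1x^*\to0 .
\]
So every positive example transfers to $\cM_\psi$. The example in Theorem \ref{thm:differ} transfers by linearity.
\end{proof}

In the rest of the paper $\cN=B(H)$. Since $\psi(t)=o(t)$, every $T\in\cM_\psi$ is compact. Let $\mu_j(T)$, $j\ge1$, be its singular values. Let $\lambda_j(T)$ be its eigenvalues, counted with algebraic multiplicity, arranged by non-increasing modulus, and completed by zeros if necessary. Put
\[
\Lambda(T)(t)=\frac1{\psi(t)}\int_0^t\lambda_{\lceil s\rceil}(T)\,ds,\qquad\text{so that}\quad\Lambda(T)(n)=\frac1{\psi(n)}\sum_{j\le n}\lambda_j(T).
\]
By Weyl's inequality $\Lambda(T)\in\cP(\psi)$, and $\Lambda(T)(t)-\Lambda(T)(\lfloor t\rfloor)\to0$. We now call $T$ \textbf{Tauberian} if $\Lambda(T)$ converges. For $T\ge0$ this is the previous notion.

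\begin{thm}\label{thm:eig}
Let $T\in\cM_\psi$ be arbitrary and $A\in\mathbb C$.
\begin{enumerate}
\item Suppose $\psi$ satisfies \textup{(M)}. All Connes-Dixmier traces equal $A$ on $T$ if and only if $\Lambda(T)(n_i)\to A$ for some increasing sequence of integers with $\log n_{i+1}/\log n_i\to1$.
\item Suppose $\psi(2t)/\psi(t)\to1$. All Dixmier traces equal $A$ on $T$ if and only if for every $\eps>0$ there is $N$ such that each interval $[n,Nn]$ with $n\ge N$ contains an integer $m$ with $|\Lambda(T)(m)-A|<\eps$.
\end{enumerate}
In particular, both criteria hold in $\cM_{1,\infty}$.
\end{thm}

\begin{proof}
We need the Lidskii formula $\Tr_\omega(T)=\omega(\Lambda(T))$, compare \cite{SSZ,LSZ}, and we recall its derivation. Every trace on an ideal closed under logarithmic submajorization, in particular on $\cM_\psi$, takes the same value on $T$ and on $\mathrm{diag}(\lambda_j(T))$ \cite{Kalton,SZ}. Write $\lambda(s)=\lambda_{\lceil s\rceil}(T)$, and let $y$ be one of the four functions $(\Re\lambda)_\pm$, $(\Im\lambda)_\pm$. Since $0\le y\le|\lambda|$ and $|\lambda|$ is non-increasing,
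\[
0\le\int_0^t(y^*-y)\le t|\lambda(t)|\le2\int_{t/2}^t|\lambda| .
\]
Dividing by $\psi(t)$ and applying Lemma \ref{lem:adm} gives the formula.

Condition (M) implies traciality by the proof of Theorem \ref{thm:log}. So (i) is Theorem \ref{thm:M} for $f=\Lambda(T)$. Under the hypothesis of (ii), every sequence of intervals $[r_n,N_nr_n]$ with $r_n,N_n\to\infty$ becomes flat when the $N_n$ are suitably decreased. So (ii) is Theorem \ref{thm:Dix}(ii).
\end{proof}

\begin{example}\label{ex:CS}
Here is an explicit counterexample to the question of Carey and Sukochev. For $i\ge2$ let $n_i=2^{2^i}$. Let $T$ be the self-adjoint operator having the eigenvalue $2^i/n_i$ with multiplicity $n_i$, and the eigenvalue $-2^i/(in_i)$ with multiplicity $in_i$. The moduli decrease in the order listed. The two blocks with index $i$ have total absolute mass $2^{i+1}$ and begin after position $n_{i-1}$ when $i\ge3$, so $T\in\cM_{1,\infty}$.

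The means $\Lambda(T)(n)$ tend to $0$ outside the intervals $[n_i/i,(i+2)n_i]$. They tend to $1/\log2$ uniformly on $[2n_i,\sqrt i\,n_i]$. Hence every Connes-Dixmier trace vanishes on $T$, and some Dixmier trace equals $1/\log2$.
\end{example}

The last theorem shows exactly how far the positive answer of \cite{SSUZ} extends. For $T\in\cM_{1,\infty}$ write $W_T(a,b)=\sum_{a<j\le b}\mu_j(T)$. A sequence of intervals $(a_i,d_i]$ is called \textbf{short} if $a_i\to\infty$ and $\log d_i/\log a_i\to1$.

\begin{thm}\label{thm:ideal}
Let $\cI\subset\cM_{1,\infty}$ be a two-sided ideal of $B(H)$.
\begin{enumerate}
\item Every Connes-Dixmier measurable operator in $\cI$ is Tauberian if and only if $W_T(a_i,d_i)=o(\log a_i)$ for every $T\in\cI$ and every short sequence $(a_i,d_i]$.
\item Dixmier and Connes-Dixmier measurability coincide on $\cI$ if and only if
\[
\min\{W_T(a_i,b_i),\,W_T(c_i,d_i)\}=o(\log a_i)
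\]
for every $T\in\cI$, every short sequence $(a_i,d_i]$, and all $a_i<b_i<c_i<d_i$ with $c_i/b_i\to\infty$.
\end{enumerate}
\end{thm}

For $\cI=\mathcal L_{1,\infty}$ we have $W_T(a,d)=O(1+\log(d/a))$, so both conditions hold and we recover the theorem of \cite{SSUZ}.

\begin{proof}
\emph{Sufficiency.} Weyl's inequality, the inequality between the geometric and arithmetic means, and $j!\ge(j/e)^j$ give
\[
|\lambda_j|\le(\mu_1\cdots\mu_j)^{1/j}\le\frac e{j^2}\sum_{l\le j}l\mu_l .
\]
Summing over $j$, we obtain for $1\le m<n$ and $N\ge1$
\begin{equation}\label{eq:weyl}
\sum_{m<j\le n}|\lambda_j|\le2e\sum_{l\le n}\mu_l\min\{1,l/m\}\le2e\,W_T(m/N,n)+\frac{2e}N\,W_T(0,m).
\end{equation}
Let $T\in\cI$ be Connes-Dixmier measurable with value $A$. By Theorem \ref{thm:eig}, $\Lambda(T)\to A$ along a log-dense sequence.

Suppose $T$ is not Tauberian. Then $\Lambda(T)(r_i)\to z\ne A$ for some $r_i\to\infty$. Choose $m_i<r_i$ in the log-dense sequence with $\log m_i/\log r_i\to1$. Then
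\[
\sum_{m_i<j\le r_i}|\lambda_j|\ge(|z-A|+o(1))\log r_i .
\]
By \eqref{eq:weyl} with $N=\log m_i$, the short sequence $(m_i/\log m_i,r_i]$ violates the condition in (i).

Suppose $T$ is not Dixmier measurable. By Theorem \ref{thm:Dix}, $\Lambda(T)$ has a persistent value $z\ne A$, attained on intervals $[r_i,N_ir_i]$. We may assume $N_i\le\log r_i$. Choose $m_i<r_i$ and $n_i>N_ir_i$ in the log-dense sequence with $\log n_i/\log m_i\to1$. The sum of $|\lambda_j|$ over each of $(m_i,r_i]$ and $(N_ir_i,n_i]$ is at least $(|z-A|+o(1))\log r_i$. By \eqref{eq:weyl} with $N=\sqrt{N_i}$, the points
\[
a_i=m_i/\sqrt{N_i},\qquad b_i=r_i,\qquad c_i=\sqrt{N_i}\,r_i,\qquad d_i=n_i
\]
violate the condition in (ii).

\emph{Necessity.} Suppose one of the two conditions fails for some $T\in\cI$. Passing to a subsequence, we find $\delta>0$, a short sequence $(a_i,d_i]$ with $a_{i+1}>d_i+1$, and points $a_i<b_i\le c_i<d_i$ such that
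\[
W_T(a_i,b_i)\ge\delta\log a_i,\qquad W_T(c_i,d_i)\ge\delta\log a_i .
\]
In case (ii) we also have $c_i/b_i\to\infty$. In case (i) we take $b_i=c_i$ to be a point which halves $W_T(a_i,d_i)$ up to an error of at most $\mu_1(T)$.

The numbers $\nu_j=(1+1/j)\mu_j(T)$ decrease strictly. Put $\theta_j=\delta\log a_i$ for $j\in(a_i,c_i]$, and $\theta_j=0$ for all other $j$. Starting from $\sigma_0=0$, define $\sigma_j=\sigma_{j-1}+\eps_j\nu_j$, where $\eps_j=1$ if $\sigma_{j-1}\le\theta_j$ and $\eps_j=-1$ otherwise. Then
\[
|\sigma_j-\theta_j|\le\max\{|\sigma_{j-1}-\theta_j|-\nu_j,\ \nu_1\}.
\]
By induction on $i$, it follows that $|\sigma_{\lfloor t\rfloor}|\le\nu_1$ for $t$ outside the intervals $(a_i,d_i)$, and $|\sigma_{\lfloor t\rfloor}-\delta\log a_i|\le\nu_1$ for $t\in[b_i,c_i]$.

The operator $S=\mathrm{diag}(\eps_j\nu_j)$ belongs to $\cI$, and its eigenvalue sums are the $\sigma_j$. The integers outside the intervals $(a_i,d_i)$ form a log-dense sequence. So $S$ is Connes-Dixmier measurable with value $0$, by Theorem \ref{thm:eig}. But $\Lambda(S)\to\delta$ uniformly on $[b_i,c_i]$. Hence $S$ is not Tauberian. In case (ii), $\delta$ is a persistent value of $\Lambda(S)$, so $S$ is not Dixmier measurable.
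\end{proof}

\end{document}
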